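# The Complexity of Robustness Verification of Quantum Classifiers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optimal robust bound of a quantum classifier is the least infidelity by which noise must move an input state to change its label. The established verification algorithm needs the input as an $n\times n$ matrix and solves semidefinite programs at a cost of $O(n^{6.5})$ per state and class. In this work, we analyse the problem for three kinds of input. Given matrices, $O(n^3)$ preprocessing reduces the cost to nearly $O(n^2r)$ for a state of rank $r$, including a near-optimal adversarial example of rank at most $r$. Given only copies of an unknown state, $\Theta(\log(|\mathcal C|/\gamma)/(\eta^2\varepsilon))$ copies are necessary and sufficient to verify $\varepsilon$-robustness with relative tolerance $\eta$ and error probability $\gamma$, where $\mathcal C$ is the set of classes. This number does not depend on the dimension. Given circuits, the problem has a sharp approximation threshold: it is in BQP above the threshold and QMA-complete below it.

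## 1 Introduction

Quantum classifiers can act directly on states produced in a laboratory, for example to recognize phases of matter [1]. These states are exposed to noise whose source is seldom known, and a small disturbance can change the predicted label [2]. A useful guarantee must therefore cover every state near the intended input.

Guan, Fang and Ying [3] formalized this task with infidelity as the distance. They derived a robust bound from the class probabilities, and reduced the *optimal* robust bound to Semidefinite Programming (SDP), with complexity $O(|\mathcal C|\,n^{6.5})$ in dimension $n$. Their method underlies the tool VeriQR [4], and it remains the exact method in a 2026 survey [5]. Cheaper bounds have been developed alongside it. Weber et al. obtained bounds from hypothesis testing [6] and from second moments [7]. Zhang et al. [8] compared lower bounds with attacks on a superconducting processor. Very recently, Guan and Huang [9] derived bounds for classifiers that can only be queried and whose readout is known.

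To our knowledge, three basic issues remain unsettled, even when the classifier is known:

- The exact algorithm is too slow for more than a few qubits. For pure adversarial examples, it resorts to a non-convex quadratic program.
- The exact algorithm needs a description of the input state, and tomography takes a number of copies that grows with $n$ [10]. Class probabilities are cheap to estimate, but they can miss the optimal bound by an arbitrarily large factor (Section 6).
- It is not known whether a quantum computer can verify a circuit in time polynomial in the number of qubits.

In this work, we address these issues starting from a scalar dual of the SDP. We claim no priority for this duality. It combines Alberti's inequality [11] with a classical duality from robust optimization [12]. Rey-Bellet [13] has recently given duals and worst-case states for sandwiched Rényi balls, which include fidelity balls. Closed-form fidelity projections are studied in [14], and the tractability of complex quadratic programs with two constraints is known from [15]. Our results concern the resources that verification requires.

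In summary, the main technical contributions are as follows.

- ***A faster verification algorithm.*** It encloses the optimal bound in an interval of ratio $1+\eta$ and returns a matching adversarial example. The cost is nearly $O(n^2r)$ per state and class, after $O(n^3)$ preprocessing (Theorem 1).
- ***The optimal number of copies.*** For an unknown state, it is $\Theta(\log(|\mathcal C|/\gamma)/(\eta^2\varepsilon))$. The upper and lower bounds match in all four parameters (Theorems 2 and 3).
- ***A sharp hardness threshold.*** For circuits, the best approximation ratio achievable in quantum polynomial time is determined by how well one eigenvalue of the classifier is known, unless BQP = QMA (Theorem 4).

## 2 Quantum Data and Classifiers

In this section, we fix the notation. Let $\mathcal H$ be a Hilbert space of dimension $n$, and let $\mathcal D(\mathcal H)$ be its set of density operators. The fidelity of two states is $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1^2$.

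A state of rank $r$ can be written as $\rho=WW^\dagger$, where $W$ is an $n\times r$ matrix. We use Uhlmann's theorem [16], which says that $F$ is the largest squared overlap of purifications. In particular,
$$F(WW^\dagger,W'W'^\dagger)\ge|\mathrm{tr}(W^\dagger W')|^2. \tag{1}$$

A quantum classifier $\mathcal A=(\mathcal E,\{M_k\}_{k\in\mathcal C})$ consists of a channel and a measurement. Put $\Lambda_k=\mathcal E^\dagger(M_k^\dagger M_k)$. The probability of class $k$ on input $\rho$ is $\mathrm{tr}(\Lambda_k\rho)$, and $\mathcal A$ predicts the most probable class. Any positive operators $\Lambda_k$ summing to $I$ arise from some classifier.

**Definition 1 (Margin Observable).** For a label $l$ and a competing class $k$, the *margin observable* is $G=\Lambda_l-\Lambda_k$. Its *depth* is $b=-\lambda_{\min}(G)$.

We have $\|G\|\le1$. The depth is the largest lead that class $k$ can have over class $l$. It depends on the classifier and not on the data.

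## 3 Robustness

As in the programs of [3], a tie between two classes counts as a misclassification.

**Definition 2 (Optimal Robust Bound).** For an example $(\rho,l)$ and $k\ne l$, let
$$\delta_k=\min\{1-F(\rho,\sigma):\ \sigma\in\mathcal D(\mathcal H),\ \mathrm{tr}(G\sigma)\le0\},$$
with $\min\emptyset=+\infty$. The *optimal robust bound* is $\delta=\min_{k\ne l}\delta_k$. The state $\rho$ is *$\varepsilon$-robust* if $\delta>\varepsilon$. A feasible $\sigma$ with $1-F(\rho,\sigma)\le\varepsilon$ is an *$\varepsilon$-adversarial example*.

Numerical and statistical methods both need a tolerance, so we make it explicit.

**Problem 1 (Robustness Verification).** Given $\mathcal A$, $(\rho,l)$, $\varepsilon\in(0,1)$ and $\eta\in(0,1]$, accept if $\delta\ge(1+\eta)\varepsilon$ and reject if $\delta\le\varepsilon$.

The tolerance is relative because thresholds of interest are small. The experiments in [3] use values as low as $\varepsilon=10^{-4}$.

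## 4 Robust Bound

In this section, we reduce $\delta_k$ to a function of one variable. Write $G=\sum_i\lambda_i|e_i\rangle\langle e_i|$ with $\lambda_1=-b$. Let $X$ be the outcome of measuring $G$ on $\rho$, so that $\lambda_i$ receives weight $p_i=\langle e_i|\rho|e_i\rangle$.

For $b>0$ and $0\le\mu<1/b$, define
$$f_\mu(x)=\frac{\mu x}{1+\mu x},\qquad g(\mu)=\mathbb E f_\mu(X)=1-\mathrm{tr}[\rho(I+\mu G)^{-1}].$$
With $R_\mu=(1+\mu X)^{-1}$, differentiation gives
$$g'(\mu)=\mathbb E[XR_\mu^2],\qquad g''(\mu)=-2\,\mathbb E[X^2R_\mu^3].$$
Thus $g$ is concave. Since $g(0)=0$,
$$g(\theta\mu)\ge\theta g(\mu)\qquad(0\le\theta\le1). \tag{2}$$

**Lemma 1 (Spectral Form).** If $b<0$, then $\delta_k=+\infty$. If $b=0$, then $\delta_k=\Pr[X>0]$. If $b>0$, then
$$\delta_k=\sup_{0\le\mu<1/b}g(\mu). \tag{3}$$
Whenever $\delta_k$ is finite, it is attained by a state of rank at most $\operatorname{rank}\rho$.

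The next lemma turns an approximate maximizer into an adversarial example. Its error does not depend on the conditioning of $I+\mu G$.

**Lemma 2 (Two-sided Certificate).** Let $b>0$ and $0<u<v\le1/b$. Suppose that $g'(u)>0$, and that either $v=1/b$ or $g'(v)\le0$. Then there is a state $\sigma$ of rank at most $r=\operatorname{rank}\rho$ with $\mathrm{tr}(G\sigma)=0$ and
$$g(u)\le\delta_k\le1-F(\rho,\sigma)\le\frac vu\,g(u).$$
Given $W$ and the eigendecomposition of $G$, a factor of $\sigma$ can be computed in $O(n^2r)$ operations.

*Proof.* See Appendix A for both lemmas. ∎

**Remark 1.** For a pure input, Lemma 1 shows that pure adversarial examples are as effective as mixed ones. The pure-state program in [3, Appendix D], whose polynomial-time solvability is raised there as a question, therefore needs no separate solver.

## 5 Robustness Verification Algorithms

In this section, we consider in turn inputs given as matrices, as copies and as circuits.

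### 5.1 Verification from Matrices

We count arithmetic operations, including square roots, and charge $O(n^3)$ for diagonalizing a Hermitian matrix. We take the operators $\Lambda_k$ as given, since the SDP needs them too.

**Algorithm 1.** BoundVerifier$(\mathcal A,\rho,l,\eta)$

For each $k\ne l$:

1. Compute the weights $p_i$ and the margin $m=\mathrm{tr}(G\rho)$.
2. If $m\le0$, set $L_k=0$ and $\sigma_k=\rho$. Otherwise, if $b\le0$, take $L_k=\delta_k$ and its minimizer, if any, from Lemma 1. In either case, go to the next class.
3. Set $u=m/32$ and $v=1/b$.
4. While $v/u>1+\eta$, put $t=\sqrt{uv}$. Set $u=t$ if $g'(t)>0$, and $v=t$ otherwise.
5. Set $L_k=g(u)$, and take $\sigma_k$ from Lemma 2.

Return $L=\min_kL_k$ and, if $L$ is finite, the corresponding state $\sigma$.

**Theorem 1 (Verification from Matrices).**

(a) If $\delta$ is finite, Algorithm 1 returns a misclassified state $\sigma$ of rank at most $r$ such that
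$$L\le\delta\le1-F(\rho,\sigma)\le(1+\eta)L.$$
After $O(n^3)$ preprocessing per pair of classes, the cost per state and competing class is
$$O\!\left(n^2r+n\log\frac2\eta+n\log\log\frac{32}{mb}\right).$$

(b) Let $J=O(\eta^{-1}\log(2/(b\varepsilon)))$. After $O(Jn^3)$ preprocessing per pair of classes, Problem 1 can be solved for a state of any rank in $O(n^2\log(J+1))$ operations per competing class.

The terms involving $m$ and $b$ apply when these numbers are positive, and are absent otherwise.

*Proof.* See Appendix B. ∎

For a dataset $T$ of pure states, the total cost drops from $O(|T||\mathcal C|n^{6.5})$ to $O(|\mathcal C|^2n^3+|T||\mathcal C|n^2)$, up to logarithmic terms. In part (b), the cost per state is nearly linear in the number of entries of $\rho$.

**Remark 2.** The fraction of examples with $L>\varepsilon$ under-approximates the robust accuracy, that is, the fraction of $\varepsilon$-robust examples. The fraction with $(1+\eta)L>\varepsilon$ over-approximates it. An efficient over-approximation was posed as future work in [3].

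### 5.2 Verification from Copies

Now suppose that the classifier is known and that $\rho$ is available only through copies. The following algorithm replaces the distribution of $X$ by its empirical distribution.

**Algorithm 2.** BoundEstimator$(G,N)$, for $b\ge0$

1. Measure $G$ on $N$ copies of $\rho$, obtaining $X_1,\dots,X_N$.
2. If $b=0$, return the fraction $\hat\delta_k$ of positive outcomes.
3. Otherwise, return $\hat\delta_k=\sup_{0\le\mu<1/b}\hat g(\mu)$, where $\hat g(\mu)=\frac1N\sum_jf_\mu(X_j)$.

Estimators of this type have an asymptotic theory in econometrics [17]. We need a finite-sample bound that holds uniformly over all classifiers. The difficulty is that $f_\mu(X)$ is unbounded as $\mu\to1/b$, and that the range of $\mu$ can be arbitrarily long.

**Theorem 2 (Dimension-free Estimation).** For every $G$ with $b\ge0$, every $\rho$ and every $N$, with probability at least $3/4$,
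$$\left|\sqrt{\hat\delta_k}-\sqrt{\delta_k}\right|\le\frac{69}{\sqrt N}.$$

*Proof.* See Appendix C. ∎

The constant is not optimized. The bound depends on neither the dimension, the rank nor the depth, and it has no logarithmic factor.

Applying Algorithm 2 to each competing class solves Problem 1 with error probability $\gamma$, using single-copy measurements on $O(|\mathcal C|\log(|\mathcal C|/\gamma)/(\eta^2\varepsilon))$ copies. A joint measurement removes the leading factor $|\mathcal C|$, and no further saving is possible.

**Theorem 3 (Optimal Copy Complexity).** Let $|\mathcal C|\ge2$, $0<\varepsilon\le1/8$, $0<\eta\le1$ and $0<\gamma\le1/4$. Over all classifiers of all dimensions, the worst-case number of copies needed to solve Problem 1 with error probability at most $\gamma$ is
$$\Theta\!\left(\frac{\log(|\mathcal C|/\gamma)}{\eta^2\varepsilon}\right).$$
The lower bound holds against arbitrary joint measurements.

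*Proof.* See Appendix D. ∎

For two classes, the hard instance has one qubit. In terms of copies, verifying any binary classifier is thus no harder than verifying a one-qubit classifier, up to a constant factor.

### 5.3 Verification from Circuits

Theorem 3 counts copies and places no limit on the gates used to measure them. We now ask when verification is efficient in the number of qubits.

The input is a binary classifier with label $l=0$, given as a unitary circuit on the data and fresh ancillas, followed by the measurement of one qubit. Noise is included through its dilation. The state $\rho$ is given by a circuit preparing a purification, and $1/\varepsilon$ is at most the input length.

**Problem 2 (Circuit Verification).** Fix constants $0<b_-\le b_+\le1$ and $K>1$. Given such an input with the promise $b_-\le b\le b_+$, answer *yes* if $\delta\le\varepsilon$ and *no* if $\delta\ge K\varepsilon$.

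Below, BQP and QMA denote classes of promise problems.

**Theorem 4 (Sharp Threshold).** If $K>b_+/b_-$, Problem 2 is in BQP. If $1<K<b_+/b_-$, it is QMA-complete. Hardness holds even for a constant $\varepsilon$ and the input state $|0\cdots0\rangle$.

*Proof.* See Appendix E. ∎

**Remark 3.** With no information about the depth, approximating $\delta$ within any constant factor is QMA-hard. Once a constant positive depth is known, every constant ratio $K>1$ is achievable in quantum polynomial time. The obstacle is thus a single number, shared by all examples with the same label.

## 6 Evaluation

In this section, we evaluate the optimal bound by hand in two examples. We report no numerical experiments.

### 6.1 Noiseless Classifiers

Suppose that the $\Lambda_k$ are nonzero projectors, as for a unitary circuit followed by a projective measurement. Let $P_l\ge P_k$ be the probabilities of classes $l$ and $k$. Then $b=1$ and
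$$g(\mu)=P_l+P_k-\frac{P_l}{1+\mu}-\frac{P_k}{1-\mu}.$$
Maximizing over $\mu$ gives
$$\delta_k=\tfrac12\left(\sqrt{P_l}-\sqrt{P_k}\right)^2. \tag{4}$$
The robust bound of [3, Lemma 1] is therefore exact for these classifiers. For two classes, Eq. (4) reads $\delta=(1-\sqrt{1-m^2})/2$, where $m=P_l-P_k$.

### 6.2 Noisy Classifiers

Take $G=\mathrm{diag}(1,a,-1)$ with $0<a<1$, and consider
$$\rho=\mathrm{diag}(0,1,0),\qquad\rho'=\mathrm{diag}\!\left(\tfrac{1+a}2,0,\tfrac{1-a}2\right).$$
These states have the same class probabilities. However, Eq. (3) gives
$$\delta(\rho)=\frac a{1+a},\qquad\delta(\rho')=\frac{1-\sqrt{1-a^2}}2\le\frac{a^2}2.$$
Any sound bound that sees the state only through its class probabilities therefore loses a factor of at least $1/a$ on $\rho$, even if the classifier is fully known. For $a=0.02$, the two optimal bounds are about $0.0196$ and $0.0001$. Algorithm 2 distinguishes the states because it samples the spectrum of $G$.

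## 7 Conclusion

We gave a verification algorithm whose cost per state is nearly linear in the input size after preprocessing. We also determined the optimal number of copies for unknown states, and located the approximation threshold between BQP and QMA-completeness for circuits.

All of these results assume a known classifier, so they complement the query-based bounds of [9]. For future research, it would be useful to determine the optimal dependence on $|\mathcal C|$ under single-copy measurements, and to analyse Algorithm 1 in floating-point arithmetic. The boundary case $K=b_+/b_-$ of Theorem 4 also remains open.

## Appendix A. Proof of Lemmas 1 and 2

**Degenerate cases.** If $b<0$, no state is feasible.

If $b=0$, the feasible states are those supported on $\ker G$. Let $\Pi$ project onto this kernel. Monotonicity of fidelity under the measurement $\{\Pi,I-\Pi\}$ gives $F(\rho,\sigma)\le\mathrm{tr}(\Pi\rho)$. By Eq. (1), equality holds for $W'=\Pi W/\|\Pi W\|_2$. If $\Pi W=0$, any pure state in the kernel attains equality. Hence $\delta_k=\Pr[X>0]$.

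From now on, assume $b>0$.

**Lower bound.** Let $0\le\mu<1/b$ and $Y=I+\mu G>0$. If $\mathrm{tr}(G\sigma)\le0$, then $\mathrm{tr}(Y\sigma)\le1$. Hölder's inequality gives
$$F(\rho,\sigma)=\|\sqrt\rho\,Y^{-1/2}\,Y^{1/2}\sqrt\sigma\|_1^2\le\mathrm{tr}(\rho Y^{-1})\,\mathrm{tr}(Y\sigma)\le1-g(\mu).$$
Thus $\delta_k\ge g(\mu)$.

**Proof of Lemma 2.** Put $z_i(\mu)=p_i/(1+\mu\lambda_i)^2$. Since $R_\mu^2=R_\mu-\mu XR_\mu^2$,
$$\sum_i\sqrt{p_iz_i(\mu)}=1-g(\mu),\qquad\sum_i\lambda_iz_i(\mu)=g'(\mu),\qquad\sum_iz_i(\mu)=1-g(\mu)-\mu g'(\mu).$$
Let $\Delta=(v-u)g'(u)$. We construct weights $z_i\ge0$, with total $S$, and a number $H>0$ such that
$$\sum_i\lambda_iz_i=0,\qquad\sum_i\sqrt{p_iz_i}\ge H,\qquad1-2H+S\le g(u)+\Delta. \tag{5}$$

*Case $v=1/b$.* Start from $z(u)$ and add $g'(u)/b$ to the weight of $\lambda_1=-b$. With $H=1-g(u)$, we have $S=H+\Delta$, and Eq. (5) follows.

*Case $v<1/b$.* Choose $\alpha\in[0,1]$ with $\alpha g'(u)+(1-\alpha)g'(v)=0$, and put
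$$z=\alpha z(u)+(1-\alpha)z(v),\qquad H=1-\alpha g(u)-(1-\alpha)g(v).$$
The first condition in Eq. (5) holds by the choice of $\alpha$. The second holds by concavity of the square root. For the third, $S=H+\alpha\Delta$, and concavity of $g$ gives $g(v)\le g(u)+\Delta$. Hence $1-H\le g(u)+(1-\alpha)\Delta$, as required.

We now lift the weights to a state. The row vector $\langle e_i|W$ has norm $\sqrt{p_i}$. Let $w_i$ be its normalization, or any unit row vector if $p_i=0$. Define
$$W'=\sum_i\sqrt{z_i/S}\;|e_i\rangle w_i,\qquad\sigma=W'W'^\dagger.$$
This takes $O(n^2r)$ operations. Since $\langle e_i|\sigma|e_i\rangle=z_i/S$, the operator $\sigma$ is a state of rank at most $r$ with $\mathrm{tr}(G\sigma)=0$. By Eqs. (1) and (5),
$$F(\rho,\sigma)\ge H^2/S\ge2H-S\ge1-g(u)-\Delta.$$
Concavity and $g(0)=0$ give $ug'(u)\le g(u)$. Therefore $g(u)+\Delta\le(v/u)g(u)$, which proves Lemma 2.

**Completion of Lemma 1.** If $g'(0)=\mathrm{tr}(G\rho)\le0$, both sides of Eq. (3) vanish, and $\sigma=\rho$ is optimal.

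Otherwise, let $v=\sup\{\mu<1/b:g'(\mu)>0\}$. Lemma 2 applies to every $u\in(0,v)$, and letting $u\to v$ gives $\delta_k\le\sup g$. The feasible states of rank at most $r$ form a compact set and $F$ is continuous, so one of them attains $\delta_k$. ∎

## Appendix B. Proof of Theorem 1

**Part (a).** For $\mu\le1/2$ we have $R_\mu\le2$, so $|g''(\mu)|\le16$. Hence $g'(m/32)\ge m/2>0$. The initial pair $(u,v)$ thus satisfies the hypotheses of Lemma 2, and the loop preserves them.

Each iteration costs $O(n)$ and halves $\ln(v/u)$. This quantity starts at $\ln(32/(mb))$, and the loop stops when it is at most $\ln(1+\eta)$. This gives the stated iteration count.

A factor $W$ can be found by pivoted Cholesky factorization in $O(n^2r)$ operations, and the weights $p_i$ cost the same. Lemma 2 gives the enclosure for each $k$. Minimizing over $k$ gives it for $\delta$.

**Part (b).** If $b\le0$, Lemma 1 requires at most one trace against a stored projector. For $b>0$, put $\mu_j=(1+\eta/2)^{-j}/b$. Let $J$ be the least index with $\mu_J\le\varepsilon$, and store $f_{\mu_j}(G)$ for $1\le j\le J$.

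Each value $g(\mu_j)=\mathrm{tr}[\rho f_{\mu_j}(G)]$ now costs $O(n^2)$. The function $g$ is strictly concave or identically zero, so binary search finds $\max_jg(\mu_j)$ with $O(\log(J+1))$ evaluations.

If $\delta_k\le\varepsilon$, this maximum is at most $\varepsilon$. If $\delta_k\ge(1+\eta)\varepsilon$, choose $\mu<1/b$ with $g(\mu)>(1+\eta/2)\varepsilon$. Since $g(\mu)\le\mu g'(0)\le\mu$, we have $\mu>\mu_J$. Some stored $\mu_j$ therefore lies in $[\mu/(1+\eta/2),\mu]$, and Eq. (2) gives $g(\mu_j)>\varepsilon$.

It suffices to accept exactly when the maximum exceeds $\varepsilon$ for every competing class. ∎

## Appendix C. Proof of Theorem 2

In this appendix we write $\delta$ for $\delta_k$. If $b=0$, Chebyshev's inequality gives $|\hat\delta-\delta|\le2\sqrt{\delta/N}$ with probability at least $3/4$, which suffices. Assume $b>0$.

We localize the maximizer using concavity, in the manner of [18]. An identity for $f_\mu$ then lets us control the fluctuations using just three values of $\mu$.

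**Step 1: Truncation.** For the analysis only, put
$$\kappa=\min\{1/2,\ 32/\sqrt{N\delta}\},\qquad\mathcal I=[0,(1-\kappa)/b],$$
with $\kappa=1/2$ if $\delta=0$. For $\mu\in\mathcal I$, we have $R_\mu\le1/\kappa$.

Let $\mu_0$ maximize $g$ on $\mathcal I$. Eq. (2) holds for both $g$ and $\hat g$, so
$$(1-\kappa)\delta\le g(\mu_0)\le\delta,\qquad(1-\kappa)\hat\delta\le\max_{\mathcal I}\hat g\le\hat\delta. \tag{6}$$

**Step 2: The value at $\mu_0$.** The identity $f_\mu(X)^2=f_\mu(X)-\mu XR_\mu^2$ gives
$$\mathbb Ef_{\mu_0}(X)^2=g(\mu_0)-\mu_0g'(\mu_0)\le\delta.$$
Here we used $\mu_0g'(\mu_0)\ge0$, which follows from optimality. By Chebyshev's inequality, except with probability $1/16$,
$$|\hat g(\mu_0)-g(\mu_0)|\le4\sqrt{\delta/N}. \tag{7}$$

**Step 3: The gain from moving $\mu$.** For $\mu\in\mathcal I$, define
$$D_\mu=f_\mu(X)-f_{\mu_0}(X),\qquad\xi_\mu=(\mu-\mu_0)XR_{\mu_0}^2,\qquad B_\mu=\xi_\mu-D_\mu.$$
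Hats will denote sample averages. Since $D_\mu=R_{\mu_0}-R_\mu=(\mu-\mu_0)XR_{\mu_0}R_\mu$, we have
$$B_\mu=(\mu-\mu_0)XR_{\mu_0}(R_{\mu_0}-R_\mu)=D_\mu^2/R_\mu\ge0.$$
Put $\Gamma(\mu)=g(\mu_0)-g(\mu)=-\mathbb ED_\mu\ge0$. Optimality of $\mu_0$ gives $\mathbb E\xi_\mu=(\mu-\mu_0)g'(\mu_0)\le0$. Consequently,
$$\mathbb EB_\mu\le\Gamma(\mu),\qquad\mathbb ED_\mu^2\le\Gamma(\mu)/\kappa. \tag{8}$$

Set $t=32/(\kappa N)$. Let $\mu_+$ be the first point of $\mathcal I$ to the right of $\mu_0$ at which $\Gamma=t$. If there is none, let $\mu_+$ be the right endpoint. This point is not random, and $\Gamma(\mu_+)\le t$.

By Eq. (8) and the inequalities of Markov and Chebyshev, each of the events
$$\hat B_{\mu_+}\le32t,\qquad|\hat D_{\mu_+}+\Gamma(\mu_+)|<t$$
fails with probability at most $1/32$. Suppose that both hold. Then $\hat\xi_{\mu_+}=\hat D_{\mu_+}+\hat B_{\mu_+}\le33t$, and there are two ranges to check.

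- For $\mu\in[\mu_0,\mu_+]$, we have $\hat D_\mu\le\hat\xi_\mu\le33t$. This is because $\hat\xi_\mu$ is affine in $\mu$ and vanishes at $\mu_0$.
- If $\mu_+$ is not the endpoint, then $\Gamma(\mu_+)=t$, so $\hat D_{\mu_+}<0$. The function $\hat D_\mu$ is concave and vanishes at $\mu_0$, so it stays negative beyond $\mu_+$.

The same argument applies to the left of $\mu_0$. Hence, except with probability $1/8$,
$$\max_{\mathcal I}\hat g\le\hat g(\mu_0)+\frac{1056}{\kappa N}. \tag{9}$$

**Step 4: Conclusion.** Eqs. (7) and (9) hold together with probability at least $13/16$. The choice of $\kappa$ gives
$$\kappa\delta\le32\sqrt{\delta/N},\qquad\frac1{\kappa N}\le\frac2N+\frac1{32}\sqrt{\delta/N},\qquad\frac1{1-\kappa}\le1+2\kappa\le2.$$
Combining these with Eqs. (6), (7) and (9), we obtain
$$\delta-36\sqrt{\delta/N}\le\hat\delta\le\delta+138\sqrt{\delta/N}+\frac{4224}N\le\left(\sqrt\delta+\frac{69}{\sqrt N}\right)^2.$$
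The left inequality implies $\sqrt\delta-\sqrt{\hat\delta}\le36/\sqrt N$. The right inequality gives the other direction. ∎

## Appendix D. Proof of Theorem 3

Let $c=|\mathcal C|-1$.

**Upper bound.** Fix a competing class $k$. Run Algorithm 2 on more than $345^2/(\eta^2\varepsilon)$ copies, and reject if $\sqrt{\hat\delta_k}\le(1+\eta/5)\sqrt\varepsilon$. Since $\sqrt{1+\eta}\ge1+2\eta/5$, Theorem 2 shows that this test separates $\delta_k\le\varepsilon$ from $\delta_k\ge(1+\eta)\varepsilon$ with error at most $1/4$.

A majority vote reduces the error to $\beta$, using $N=O(\log(1/\beta)/(\eta^2\varepsilon))$ copies in total. The decision is a deterministic function of a projective measurement, so rejection corresponds to a projector $\Pi_k$ on $\mathcal H^{\otimes N}$. If $b<0$, set $\Pi_k=0$.

To run all the tests on the same copies, we use the quantum OR technique [19, 20], whose short proof we include. Put
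$$\tau=\gamma^2/16,\qquad\beta=\gamma^3/(16c).$$
Let $Q$ be the spectral projector of $\sum_k\Pi_k$ for eigenvalues at least $\tau$. Measure $\{Q,I-Q\}$ on $\omega=\rho^{\otimes N}$, and reject on outcome $Q$.

If $\delta\ge(1+\eta)\varepsilon$, then $Q\le\tau^{-1}\sum_k\Pi_k$ gives $\mathrm{tr}(Q\omega)\le c\beta/\tau=\gamma$.

If $\delta\le\varepsilon$, then some $k$ has $\mathrm{tr}(\Pi_k\omega)\ge1-\beta$. Moreover,
$$\|\Pi_k(I-Q)\|^2=\|(I-Q)\Pi_k(I-Q)\|\le\tau.$$
It follows that
$$\sqrt{1-\beta}\le\|\Pi_k\sqrt\omega\|_2\le\|Q\sqrt\omega\|_2+\sqrt\tau.$$
Hence $\mathrm{tr}(Q\omega)\ge1-\beta-2\sqrt\tau\ge1-\gamma$. The number of copies is $O(\log(|\mathcal C|/\gamma)/(\eta^2\varepsilon))$.

**Lower bound.** Take $c$ qubits, and let $Z_k$ be the Pauli $Z$ operator on qubit $k$. With $a=1/(2c+1)$, define
$$\Lambda_0=\frac{I+a\sum_kZ_k}{c+1},\qquad\Lambda_k=\Lambda_0-aZ_k\quad(1\le k\le c).$$
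These operators sum to $I$. They are positive because $\Lambda_0\ge aI$.

For label $0$, the margin observables are $aZ_k$. Definition 2 is unchanged by positive scaling of $G$. By Eq. (4), a state with $\langle Z_k\rangle=m(d):=2\sqrt{d(1-d)}$, where $d\le1/2$, therefore has $\delta_k=d$.

Put $m_0=m((1+\eta)\varepsilon)$ and $m_1=m(\varepsilon)$. Let $\rho_0$ be the diagonal product state with all expectations equal to $m_0$. Let $\rho_k$ be the same state, except that qubit $k$ has expectation $m_1$. A verifier must accept $\rho_0$ and reject every $\rho_k$. All these states are diagonal, so any measurement on $N$ copies is a randomized function of the computational-basis outcomes.

The $\chi^2$-divergence between the two one-qubit distributions is
$$x=\frac{(m_0-m_1)^2}{1-m_0^2}\le4\eta^2\varepsilon.$$
Here we used $0\le m_0-m_1\le2\sqrt\varepsilon(\sqrt{1+\eta}-1)\le\eta\sqrt\varepsilon$ and $1-m_0^2=(1-2(1+\eta)\varepsilon)^2\ge1/4$.

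Let $\ell_k$ be the likelihood ratio of $\rho_k^{\otimes N}$ to $\rho_0^{\otimes N}$. Under $\rho_0^{\otimes N}$, these ratios are independent, with mean $1$ and second moment $(1+x)^N$. Their average $\bar\ell$ satisfies
$$\mathbb E_0\bar\ell^{\,2}=1+\frac{(1+x)^N-1}c.$$
If $\phi\in[0,1]$ is the rejection probability given the outcomes, then $\mathbb E_0\phi\le\gamma$ and $\mathbb E_0[\bar\ell\phi]\ge1-\gamma$. The Cauchy–Schwarz inequality gives $(1-\gamma)^2\le\gamma\,\mathbb E_0\bar\ell^{\,2}$.

For $\gamma\le1/4$, we have $(1-\gamma)^2-\gamma\ge1/4$. Thus $(1+x)^N\ge1+c/(4\gamma)$, and
$$N\ge\frac{\ln(1+c/(4\gamma))}{4\eta^2\varepsilon}=\Omega\!\left(\frac{\log(|\mathcal C|/\gamma)}{\eta^2\varepsilon}\right).\qquad∎$$

## Appendix E. Proof of Theorem 4

Here $G=I-2\Lambda_1$, and implicit constants may depend on $b_-$, $b_+$ and $K$. We use the standard fact that an inverse-polynomial gap between completeness and soundness in QMA can be amplified to exponentially small error [21].

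**Membership in BQP for $K>b_+/b_-$.** Choose a constant $\kappa\in(0,1)$ such that $K'=K(1-\kappa)b_-/b_+>1$. Put
$$\tilde\delta=\max\{g(\mu):0\le\mu\le(1-\kappa)/b_+\}.$$
By Eqs. (2) and (3),
$$(1-\kappa)\frac{b_-}{b_+}\,\delta\le\tilde\delta\le\delta.$$
Thus $\tilde\delta\le\varepsilon$ on yes-instances and $\tilde\delta\ge K'\varepsilon$ on no-instances. It suffices to estimate $\tilde\delta$ within $(K'-1)\varepsilon/3$. Since $|g'|\le\kappa^{-2}$ on this interval, we only need estimates of $g$ on a grid of $O(1/\varepsilon)$ points.

Write $I+\mu G=(1+\mu)(I-\theta\Lambda_1)$, where $\theta=2\mu/(1+\mu)<2$. On the interval,
$$\|\theta\Lambda_1\|\le\frac{\mu(1+b_+)}{1+\mu}\le1-\frac\kappa{1+\mu}\le1-\frac{\kappa b_+}2.$$
The first $d=O(\log(2/\varepsilon))$ terms of the Neumann series therefore approximate $(I+\mu G)^{-1}$ within any fixed multiple of $\varepsilon$. Substituting $\Lambda_1=(I-G)/2$ gives a polynomial in $G$. The absolute values of its coefficients sum to at most $2^d=\mathrm{poly}(1/\varepsilon)$. It remains to estimate $\mathrm{tr}(\rho G^j)$, for $j<d$, to inverse-polynomial accuracy.

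Let $U$ be the classifier circuit, and put $V=U^\dagger ZU$, where $Z$ acts on the output qubit. Then $G=\langle0|V|0\rangle$, with the inner product taken over the ancillas. Applying $V$ a total of $j$ times, with fresh ancillas each time, gives a unitary whose expectation in $\rho\otimes|0\rangle\langle0|$ is $\mathrm{tr}(\rho G^j)$. Polynomially many Hadamard tests estimate all these moments.

**Membership in QMA for $K>1$.** Let $|\psi\rangle$ be the given purification, padded so that the purifying register is at least as large as $\mathcal H$. For $0\le\nu\le1/b_-$, define
$$T_\nu=|\psi\rangle\langle\psi|-\nu\,G\otimes I.$$

On a yes-instance, Uhlmann's theorem gives a purification of an adversarial example whose squared overlap with $|\psi\rangle$ is at least $1-\varepsilon$. Hence $\lambda_{\max}(T_\nu)\ge1-\varepsilon$ for every $\nu$.

On a no-instance, choose $\mu<1/b$ with $h=1-g(\mu)\le1-(K+1)\varepsilon/2$. For any unit vector $|\varphi\rangle$, the Cauchy–Schwarz inequality gives
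$$|\langle\psi|\varphi\rangle|^2\le h\,\langle\varphi|(I+\mu G)\otimes I|\varphi\rangle.$$
Thus $\lambda_{\max}(T_{h\mu})\le h$. A grid of spacing $(K-1)\varepsilon/4$ in $[0,1/b_-]$ then contains a point $\nu$ with
$$\lambda_{\max}(T_\nu)\le1-\varepsilon-(K-1)\varepsilon/4.$$

For each grid point, consider the following test. With probability $1/(1+2\nu)$, accept if the witness passes the projection onto $|\psi\rangle$. Otherwise, run the classifier and accept on outcome $1$. The acceptance operator is $(T_\nu+\nu I)/(1+2\nu)$, so the gap is $\Omega(\varepsilon)$.

The verifier amplifies each test, runs the tests on separate witness registers, and accepts if all of them accept. The joint acceptance operator is a tensor product, so entanglement between the registers does not affect soundness.

**QMA-hardness for $K<b_+/b_-$.** Choose dyadic rationals $b_-\le b_0<b_1\le b_+$ with $b_1>Kb_0$. Then choose small dyadic constants $a,\zeta>0$ such that
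$$a+b_1-\zeta\ge K(a+b_0+\zeta).$$
Take any QMA problem and an amplified verifier for it. Its acceptance operator $Q$ satisfies $\|Q\|\ge1-\zeta$ on yes-instances and $\|Q\|\le\zeta$ on no-instances.

Our classifier acts on a control qubit and a witness register. It first measures the control.

- If the result is $0$, it outputs class $0$ with probability $(1+a)/2$.
- If the result is $1$, it runs the verifier. It outputs class $1$ with probability $(1+b_1)/2$ after acceptance, and with probability $(1+b_0)/2$ after rejection.

This is a polynomial-size circuit, with margin observable
$$G=a\,|0\rangle\langle0|\otimes I-|1\rangle\langle1|\otimes\big(b_0I+(b_1-b_0)Q\big).$$
Its depth is $b=b_0+(b_1-b_0)\|Q\|$, which satisfies the promise.

For $\rho=|0\cdots0\rangle\langle0\cdots0|$, the variable $X$ is the constant $a$. Eq. (3) then gives $\delta=a/(a+b)$. Set $\varepsilon=a/(a+b_1-\zeta)$.

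On yes-instances, $b\ge b_1-\zeta$, so $\delta\le\varepsilon$. On no-instances, $b\le b_0+\zeta$, so $\delta\ge a/(a+b_0+\zeta)\ge K\varepsilon$. ∎
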